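\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,url,cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\title{A Neumann theorem for arbitrary laws in finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Neumann, a finite group in which a positive proportion of pairs commute has a subgroup of bounded index and nilpotency class at most two. Eberhard and Shumyatsky proved a counterpart for the word $[x,y,z]$, with class four. We determine all the words for which such a theorem holds in finite $p$-groups.

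Suppose that every finite $p$-group satisfying the law $w=1$ has class at most $c$. We show that a finite $p$-group in which $w=1$ with probability at least $\eps$ has a subgroup of class at most $2c$, whose index is bounded in terms of $w$, $c$ and $\eps$ alone. This applies to the $n$-Engel word for every $n$ and all but finitely many $p$. For these primes we also show that a pro-$p$ group which is $n$-Engel with positive probability is virtually nilpotent. The bound $2c$ is attained by the $2$-Engel word when $p=3$.
\end{abstract}

\section{Introduction}

A basic question in probabilistic group theory is how much of the structure imposed by a law survives if the law holds only a small fraction of the time. We begin with some notation. Given a word $w=w(x_1,\ldots,x_r)$ and a finite group $G$, let $P_w(G)$ be the proportion of tuples $g\in G^r$ with $w(g)=1$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Longer commutators and Lie brackets are left-normed, and $\gamma_j(G)$ is the $j$th term of the lower central series. The model result concerns the commutative law.

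\begin{theorem}[\cite{neumann}]\label{theorem:neumann}
Let $G$ be a finite group with $P_{[x,y]}(G)\ge\eps$. Then $G$ has a subgroup $H$ of class at most $2$ such that $|G:H|$ and $|\gamma_2(H)|$ are bounded in terms of $\eps$.
\end{theorem}

The bounds here do not depend on the number of generators of $G$, and this feature has been hard to retain for other words. For $w=[x_1,\ldots,x_{c+1}]$, Shalev~\cite{shalev} found a subgroup of class $c$ whose index depends on the number of generators. Martino, Tointon, Valiunas and Ventura~\cite[Question 1.10]{mtvv} asked for a description free of this dependence. Eberhard and Shumyatsky gave one for $c=2$ and left $c\ge3$ open.

\begin{theorem}[\cite{es}]\label{theorem:es}
Let $G$ be a finite group with $P_{[x,y,z]}(G)\ge\eps$. Then $G$ has a subgroup $H$ of class at most $4$ such that $|G:H|$ and $|\gamma_4(H)|$ are bounded in terms of $\eps$.
\end{theorem}

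Less is known when $w$ is not multilinear. The word $x^2$ reduces to \Cref{theorem:neumann}, as shown by Mann~\cite{mann}. The natural next cases are $x^3$ and the \emph{$n$-Engel word} $[x,y,\ldots,y]$, in which $y$ appears $n$ times. Delizia, Jezernik, Moravec and Nicotera~\cite{djmn} proved that the $2$-Engel probability is either $1$ or bounded away from $1$. Putignano and Vannacci~\cite{pv} bounded it from below in terms of $P_{x^3}(G)$, and Abdollahi and Soleimani Malekan~\cite{as} treated $x^3$ in profinite groups. Larsen and Shalev~\cite[Problem 3.1]{ls} asked whether a finitely generated residually finite group which satisfies a law with positive probability must satisfy some law identically. Even the case of Engel words in pro-$p$ groups has remained open; see~\cite{htv}.

In this paper we extend \Cref{theorem:neumann,theorem:es}, for $p$-groups, to every word for which an extension is possible.

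\begin{theorem}[\textbf{Main theorem}]\label{theorem:main}
Let $w$ be a word, $p$ a prime and $c\ge1$. Assume that
\begin{equation}\label{equation:hypothesis}
\text{every finite $p$-group satisfying the law $w=1$ has class at most $c$.}
\end{equation}
Let $G$ be a finite $p$-group with $P_w(G)\ge\eps>0$. Then $G$ has a normal subgroup $H$ of class at most $2c$ such that $|G:H|$ and $|\gamma_{2c}(H)|$ are bounded in terms of $w$, $c$ and $\eps$. If $p$ is large enough in terms of $w$, $c$ and $\eps$, then $G$ itself has class at most $c$.
\end{theorem}

The hypothesis is necessary, already for $\eps=1$. Indeed, if a finite $p$-group $P$ satisfies $w=1$, then so does its $m$th direct power, and every subgroup of index less than $p^m$ in that power maps onto $P$. By the last sentence of the theorem, the conclusion extends to finite nilpotent groups whose prime divisors all satisfy \eqref{equation:hypothesis}.

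Taking $w=[x_1,\ldots,x_{c+1}]$ gives bounds independent of the number of generators for every $c$. Our main application, however, is to Engel words. A consequence of Zelmanov's theorem on Engel Lie algebras~\cite{zelmanov} is that for every $n$ there are $c(n)$ and $p_0(n)$ such that finite $n$-Engel $p$-groups with $p\ge p_0(n)$ have class at most $c(n)$; see also~\cite{bm}.

\begin{corollary}\label{corollary:engel}
Let $G$ be a finite $p$-group with $p\ge p_0(n)$, in which the $n$-Engel word is trivial with probability at least $\eps$. Then $G$ has a normal subgroup of class at most $2c(n)$ whose index is bounded in terms of $n$ and $\eps$.
\end{corollary}

For small $n$ the class is explicit. By the theorems of Levi~\cite{levi}, Heineken~\cite{heineken} and Traustason~\cite{traustason}, we obtain class $4$ for $n=2$ and $p\ne3$, class $6$ for $n=2$ and $p=3$, class $8$ for $n=3$ and $p\ne2,5$, and class $14$ for $n=4$ and $p\ge7$.

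\subsection{A pro-$p$ analog and the sharpness of \Cref{theorem:main}}

For a pro-$p$ group we define $P_w$ using Haar measure. If no bound on the index is required, then the class does not have to be doubled.

\begin{theorem}\label{theorem:prop}
Assume \eqref{equation:hypothesis}. Then every pro-$p$ group $G$ with $P_w(G)>0$ has an open normal subgroup of class at most $c$.
\end{theorem}

In particular, the question of Larsen and Shalev has a positive answer for the $n$-Engel word in pro-$p$ groups with $p\ge p_0(n)$, even without finite generation. For $w=[x_1,\ldots,x_{c+1}]$, \Cref{theorem:prop} is due to~\cite{mtvv}.

In \Cref{theorem:main} the doubling cannot be avoided. For $c=1$ this is shown by extraspecial groups, and for $c=2$ by an example in~\cite{es}. We show that it also occurs for $x^3$ and $[x,y,y]$, both of which satisfy \eqref{equation:hypothesis} with $p=3$ and $c=3$.

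\begin{theorem}\label{theorem:sharp}
For every $n$ there is a finite $3$-group $G$ with $P_{x^3}(G)\ge3^{-20}$ and $P_{[x,y,y]}(G)\ge3^{-20}$, in which every subgroup of index less than $3^{n/2}$ has class at least $6$.
\end{theorem}

Nor can \Cref{theorem:main} be extended to all finite groups. Let $u=(x^yx)^2x^{-3}$ and $w=(u^{z^3}u)^2u^{-3}$. Then $w(x,1,1)=x$, so only the trivial group satisfies $w=1$. Let $A=(\Z/3\Z)^n$, $M=\F_3[A]$ and $P=M\rtimes A$. Let $\alpha$ be the automorphism of $P$ induced by inversion in $A$, and let $\beta$ negate $M$ and fix $A$. If $x\in P$, $y\in\alpha P$ and $z\in\beta P$, then $u\in M$ and $z^3$ acts on $M$ as $-1$, so $w=1$. Thus $P_w\ge1/64$ in $P\rtimes\langle\alpha,\beta\rangle$, and these groups have no subgroups of bounded index and bounded class as $n\to\infty$.

We do not settle the question of Larsen and Shalev for Engel words at the primes where \eqref{equation:hypothesis} fails. We also give no explicit bound on the index in \Cref{theorem:main}, since one step of the proof uses compactness.

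\paragraph*{Paper organization.} \Cref{section:main} contains the proof of \Cref{theorem:main}. \Cref{theorem:prop} is deduced from a part of that proof in \Cref{section:prop}, and \Cref{section:sharp} gives the construction for \Cref{theorem:sharp}.

\section{Proof of \Cref{theorem:main}}\label{section:main}

The proof has six steps. Steps 1 and 2 convert the dense set of solutions of $w=1$ into multilinear information about each normal subgroup of $G$. Step 3 finds a normal subgroup of class at most $2c$ whose quotient has bounded exponent and derived length, and Step 4 handles such quotients. Step 5 reduces any bounded class to $2c$, and Step 6 combines these results.

Throughout, $k=c+1$, and $G$ is a finite $p$-group with $P_w(G)\ge\eps$. Since $P_w(G/N)\ge P_w(G)$, whatever we prove about $G$ also applies to its quotients. \emph{Bounded} means bounded in terms of $w$, $c$, $\eps$ and any quantities that have been assumed bounded. We write $N^q$ for the subgroup generated by the $q$th powers in $N$, and $N^{\times r}$ for the $r$th direct power. For $N\trianglelefteq G$ let
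$$
L(N)=\bigoplus_{j\ge1}L_j,\qquad L_j=\gamma_j(N)/\gamma_{j+1}(N).
$$
This is a Lie ring generated by $L_1$. Conjugation gives a right action of $G/N$ on it by automorphisms.

\paragraph{Step 1.}
We first linearize $w$. The construction goes back to Higman, and was applied to identities on cosets by Wilson and Zelmanov~\cite{wz}.

Let $F$ be the free group on $x_1,\ldots,x_r$. Given a map $\sigma:\{1,\ldots,m\}\to\{1,\ldots,r\}$, adjoin free generators $t_1,\ldots,t_m$. Let $\tau_i$ be the product, in increasing order, of the $t_j$ with $\sigma(j)=i$, and put
$$
v_\sigma=w(x_1\tau_1,\ldots,x_r\tau_r).
$$
For $J\subset\{1,\ldots,m\}$ let $\rho_J$ be the endomorphism which sends $t_j$ to $1$ for $j\in J$ and fixes the other generators. Starting from $b=v_\sigma$, replace $b$ by $b\,\rho_{\{j\}}(b)^{-1}$ for $j=1,\ldots,m$ in turn, and call the result $b_\sigma$. Then $b_\sigma$ is a product of the words $\rho_J(v_\sigma)^{\pm1}$, one for each $J$, and the factor for $J=\emptyset$ is $v_\sigma$. Moreover, $\rho_{\{j\}}(b_\sigma)=1$ for every $j$.

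Suppose that $m\ge1$. Then $b_\sigma$ lies in the normal closure $K$ of $t_1,\ldots,t_m$, which is free on the elements $t_j^\phi$ with $\phi\in F$. For each $D$, the word $b_\sigma$ has a unique expression modulo $\gamma_D(K)$ as an ordered product of powers of basic commutators in these generators~\cite[Chapter 11]{mhall}. Applying $\rho_{\{j\}}$ and using uniqueness, we see that
\begin{equation}\label{equation:allindices}
\text{every commutator in this expression involves every index $j=1,\ldots,m$.}
\end{equation}
The commutators of weight exactly $m$ define an element $f_\sigma$ of the free Lie ring on symbols $t_j\phi$. It is a sum of brackets
\begin{equation}\label{equation:twisted}
[t_{\pi(1)}\theta_1,\ldots,t_{\pi(m)}\theta_m],\qquad \pi\text{ a permutation},\quad\theta_j\in\Z[F].
\end{equation}
So $f_\sigma$ defines a multilinear map on any Lie ring on which $F$ acts by automorphisms. Let $\bar f_\sigma$ be the ordinary Lie polynomial obtained by replacing each $\phi\in F$ by $1$. Let $\fm$ be the ideal of $\Z[F]$ generated by $p$ and the elements $\phi-1$.

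The next lemma is the only place where \eqref{equation:hypothesis} is used.

\begin{lemma}\label{lemma:identity}
In the free Lie ring on the symbols $t_j\phi$ there is an identity
\begin{equation}\label{equation:identity}
[t_1,\ldots,t_k]=\Psi(t_1,\ldots,t_k)+\Theta(t_1,\ldots,t_k)
\end{equation}
with the following properties.
\begin{itemize}
\item $\Psi$ is an integer combination of expressions $[f_\sigma(u_1,\ldots,u_m),t_{i_1},\ldots,t_{i_l}]$. Here $1\le m\le k$, $l\ge0$, the $u_j$ are Lie monomials in $t_1,\ldots,t_k$, and each $t_i$ occurs exactly once in the expression.
\item $\Theta$ is a sum of brackets \eqref{equation:twisted} of length $k$, in each of which some $\theta_j$ lies in $\fm$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\fg$ be the free Lie algebra over $\F_p$ on $a_1,\ldots,a_k$, modulo the ideal generated by all values of the $\bar f_\sigma$ with $1\le m\le k$. It embeds in its universal enveloping algebra $U$. Consider the group
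$$
\Gamma=\langle 1+\xi_1a_1,\ldots,1+\xi_ka_k\rangle\subset U\otimes\F_p[\xi_1,\ldots,\xi_k]/(\xi_1^2,\ldots,\xi_k^2).
$$
The elements $\xi_ia_i$ generate a finite nilpotent algebra, so $\Gamma$ is a finite $p$-group. If each of $X,Y$ is divisible by some $\xi_i$, then $[1+X,1+Y]=1+XY-YX$. Thus a group commutator in the generators equals $1$ plus the corresponding Lie bracket.

We claim that $\Gamma$ satisfies $w=1$. Every element of $\Gamma$ is a product of generators. So it suffices to show that each $v_\sigma$ takes the value $1$ when $x_i=1$ and $t_j=1+A_j$, where $A_j\in\{\xi_1a_1,\ldots,\xi_ka_k\}$. We use induction on $m$, the case $m=0$ being trivial. By induction $\rho_J(v_\sigma)$ takes the value $1$ for $J\ne\emptyset$, so $v_\sigma$ and $b_\sigma$ take the same value. In \eqref{equation:allindices}, a commutator of weight greater than $m$ repeats some $A_j$ and hence is trivial. The product of two Lie brackets of weight $m$ is zero for the same reason. So the value of $b_\sigma$ is $1+\bar f_\sigma(A_1,\ldots,A_m)$. This equals $1$ by the definition of $\fg$ if $m\le k$, and because some $\xi_i$ is repeated if $m>k$. This proves the claim.

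By \eqref{equation:hypothesis}, $\Gamma$ has class at most $c$, and so $[a_1,\ldots,a_k]=0$ in $\fg$. Take the multilinear component of this relation in the free Lie algebra and lift it to $\Z$. We get $[t_1,\ldots,t_k]=\bar\Psi+p\Theta_0$, where $\Theta_0$ is multilinear and $\bar\Psi$ has the form required of $\Psi$, with $\bar f_\sigma$ in place of $f_\sigma$. Define $\Psi$ by replacing each $\bar f_\sigma$ by $f_\sigma$. Then $\Psi-\bar\Psi$ is an integer combination of differences
$$
[t_{\pi(1)}\phi_1,\ldots,t_{\pi(k)}\phi_k]-[t_{\pi(1)},\ldots,t_{\pi(k)}],\qquad\phi_j\in F.
$$
Each of these telescopes into brackets containing a factor $\phi_j-1$. So $\Theta=\bar\Psi-\Psi+p\Theta_0$ is as required.
\end{proof}

\paragraph{Step 2.}
We now evaluate \eqref{equation:identity} in $L(N)$. For this we recall a notion of rank. The \emph{partition rank} of a multilinear form over $\F_p$ is the least number of terms needed to write it as a sum of products of two multilinear forms in complementary nonempty sets of variables. The partition rank of a multilinear map $f(a_1,\ldots,a_m)$ is that of the form $\lambda(f(a_1,\ldots,a_m))$, in which the functional $\lambda$ is an additional variable. Partition rank is subadditive. It does not increase when the variables, including $\lambda$, are replaced by multilinear functions of disjoint nonempty sets of new variables.

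\begin{theorem}[\cite{janzer,milicevic,lovett}]\label{theorem:rank}
Let $f$ be an $m$-linear map between finite-dimensional spaces over $\F_p$. If $\Pr[f=0]\ge\delta$, then the partition rank of $f$ is bounded in terms of $p$, $m$ and $\delta$. Conversely, if $f$ has partition rank $R$, then $\Pr[f=0]\ge p^{-R}$.
\end{theorem}

The following lemma contains all that we use about $w$ from now on. In part (b) it is important that $e$ does not depend on $N$ or on its index.

\begin{lemma}\label{lemma:core}
There is a bounded power $e$ of $p$ such that the following hold for every $N\trianglelefteq G$.
\begin{itemize}
\item[(a)] If $w=1$ on more than a proportion $1-2^{-k}$ of some coset of $N^{\times r}$, then $\gamma_k(N)=1$.
\item[(b)] For every $j\ge k$, the exponent of $\gamma_j(N)/\gamma_{j+1}(N)$ divides $e$.
\item[(c)] Suppose that $p$, the class of $N$, and the orders of the $r$-generator subgroups of $G/N$ are bounded. Then the map $[a_1,\ldots,a_k]$ on $L(N)/pL(N)$ has bounded partition rank.
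\end{itemize}
\end{lemma}

\begin{proof}
Fix $y\in G^{\times r}$, and let $\delta$ be the density of $E=\{g\in N^{\times r}:w(yg)=1\}$. For (a) we have $\delta>1-2^{-k}$. For (b) and (c) we choose $y$, by averaging, so that $\delta\ge\eps$. Let $F$ act on $L=L(N)$ through $x_i\mapsto y_i$.

Fix $\sigma$ with $1\le m\le k$, and degrees $d_1,\ldots,d_m\ge1$ with sum $d$. For $h_j\in\gamma_{d_j}(N)$, let $\hat h_j\in N^{\times r}$ have $h_j$ in coordinate $\sigma(j)$ and $1$ elsewhere. Call $(h_1,\ldots,h_m)$ \emph{good} if there is $g\in N^{\times r}$ such that
$$
g\,\hat h_1^{\omega_1}\cdots\hat h_m^{\omega_m}\in E\qquad\text{for all }\omega\in\{0,1\}^m.
$$
For a good tuple, substitute $x_i=y_ig_i$ and $t_j=h_j$. Every $\rho_J(v_\sigma)$ takes the value $1$, and hence so does $b_\sigma$. On the other hand, by \eqref{equation:allindices} the commutators of weight $m$ in $b_\sigma$ take values in $\gamma_d(N)$, and those of larger weight take values in $\gamma_{d+1}(N)$. Since $N$ acts trivially on $L$, we conclude that $f_\sigma(\bar h_1,\ldots,\bar h_m)=0$, where $\bar h_j$ is the image of $h_j$ in $L_{d_j}$.

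If $\delta>1-2^{-k}$, then every tuple is good by the union bound, so $f_\sigma$ vanishes on $L$. In general, if a set $X\subset N^{\times r}$ has density $\alpha$ and $h$ is uniform in a subgroup, then $X\cap Xh^{-1}$ has expected density at least $\alpha^2$, by the Cauchy--Schwarz inequality over the cosets of the subgroup. Applying this to $\hat h_m,\ldots,\hat h_1$ in turn gives
\begin{equation}\label{equation:biased}
\Pr_{a_j\in L_{d_j}}\left[f_\sigma(a_1,\ldots,a_m)=0\right]\ge\delta^{2^k}.
\end{equation}

Next we eliminate the term $\Theta$ from \eqref{equation:identity}. Each summand of $\Theta(a_1,\ldots,a_k)$ is itself a bracket of $k$ elements of $L$, so we may apply \eqref{equation:identity} to it again. After $j$ rounds, $[a_1,\ldots,a_k]$ is written as a sum of terms
\begin{equation}\label{equation:psiterms}
\Psi(a_{\pi(1)}\theta_1,\ldots,a_{\pi(k)}\theta_k),\qquad\theta_i\in\Z[F],
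\end{equation}
and of brackets $[a_{\pi(1)}\theta_1,\ldots,a_{\pi(k)}\theta_k]$ with $\theta_i\in\fm^{j_i}$ and $j_1+\cdots+j_k\ge j$. The group $F$ acts on the finite abelian $p$-group $L$ through a finite $p$-group, so $L\fm^\ell=0$ for some $\ell$. After $k\ell$ rounds only the terms \eqref{equation:psiterms} remain.

(a) Here all the terms \eqref{equation:psiterms} vanish. So $\gamma_k(N)=\gamma_{k+1}(N)$, and as $N$ is nilpotent, $\gamma_k(N)=1$.

(b) Suppose that $f_\sigma(a_1,\ldots,a_m)$ has order $p^s$, where $a_j\in L_{d_j}$. A homomorphism vanishes with probability equal to the reciprocal of the order of its image. Hence restricting one variable in \eqref{equation:biased} to a subgroup does not decrease the probability. Restrict the $j$th variable to $\langle a_j\rangle$ for each $j$ in turn. With $n_j$ uniform modulo $p^s$, we obtain
$$
\eps^{2^k}\le\Pr\left[n_1\cdots n_m\equiv0\bmod p^s\right]\le mp^{-s/m}.
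$$
Let $e$ be the largest power of $p$ not exceeding $(k\eps^{-2^k})^k$. Then $e$ annihilates all values of the $f_\sigma$, and so all the terms \eqref{equation:psiterms}, however many there are. Thus $e$ annihilates all brackets of length $k$, and these span $L_j$ for $j\ge k$.

(c) On $L/pL$, the map $f_\sigma$ is a sum of boundedly many maps, one for each choice of degrees. Each of them has bounded partition rank by \eqref{equation:biased} and \Cref{theorem:rank}. Hence so does each term \eqref{equation:psiterms}. The image $\Phi$ of $F$ in $G/N$ has bounded order, and $\fm^{|\Phi|}$ annihilates $L/pL$. So boundedly many rounds suffice, and the number of terms is bounded.
\end{proof}

If $p>(k\eps^{-2^k})^k$ then $e=1$, and part (b) with $N=G$ shows that $G$ has class at most $c$. This proves \Cref{theorem:main} for such $p$. From now on we assume that $p$ is bounded.

\paragraph{Step 3.}
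Part (b) of \Cref{lemma:core} allows us to detect nilpotency in a quotient of bounded exponent.

\begin{lemma}\label{lemma:powers}
For every $s\ge1$ there is a power $q(s)$ of $p$, bounded in terms of $s$, $w$, $c$ and $\eps$, with the following property. If $N\trianglelefteq G$ and $\gamma_s(N)\subset N^{q(s)}$, then $\gamma_{s+c}(N)=1$.
\end{lemma}

\begin{proof}
Let $D=s+c$ and $Q=N/\gamma_{D+1}(N)$. By \Cref{lemma:core}(b), the exponent of $\gamma_k(Q)$ divides $e^s$. Let $q=q(s)$ be a power of $p$ such that $e^s$ divides $\binom qi$ for $1\le i\le D$.

Fix $g,h_1,\ldots,h_c\in Q$ and put $u(n)=[g^n,h_1,\ldots,h_c]$. In a group of class at most $D$, any product of constant sequences and sequences $g^{\pm n}$ has an expansion
$$
u(n)=u_0\,u_1^{\binom n1}\cdots u_D^{\binom nD}
$$
with $u_i$ independent of $n$; see~\cite{lazard}. Here $u(0)=1$ and $u(n)\in\gamma_k(Q)$ for all $n$. Evaluating at $n=0,1,\ldots,D$ shows that $u_0=1$ and that every $u_i$ lies in $\gamma_k(Q)$. Therefore $u(q)=1$.

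It follows that $Q^q$, and hence $\gamma_s(Q)$, lies in the $c$th term of the upper central series of $Q$. So $\gamma_D(Q)=1$. This says that $\gamma_D(N)=\gamma_{D+1}(N)$, and so $\gamma_D(N)=1$.
\end{proof}

Now let $q=q(k)$, and define
$$
N_0=G,\qquad N_{i+1}=\gamma_{k+1}(N_i)\,N_i^{q}.
$$
The numbers $P_w(G/N_i)$ lie in $[\eps,1]$, so there is a bounded $i$ with
$$
P_w(G/N_{i+1})>(1-2^{-k})P_w(G/N_i).
$$
Every solution of $w=1$ in $G/N_{i+1}$ lies above a solution in $G/N_i$. Hence the hypothesis of \Cref{lemma:core}(a) holds for the normal subgroup $N_i/N_{i+1}$ of $G/N_{i+1}$. Writing $B=N_i$, we obtain $\gamma_k(B)\subset\gamma_{k+1}(B)B^q$. Since $B/B^q$ is nilpotent, this gives $\gamma_k(B)\subset B^q$. By \Cref{lemma:powers} and the definition of $N_i$,
\begin{equation}\label{equation:B}
\text{$B$ has class at most $2c$, and $G/B$ has bounded exponent and derived length.}
\end{equation}

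\paragraph{Step 4.}
We next treat groups like $G/B$. We use Hall's criterion~\cite{phall}: if $M\trianglelefteq N$, and both $M$ and $N/M'$ are nilpotent, then the class of $N$ is bounded in terms of their classes.

\begin{lemma}\label{lemma:solvable}
If $G$ has bounded exponent and bounded derived length, then it has bounded class.
\end{lemma}

\begin{proof}
Let $q$ be the exponent of $G$. By Hall's criterion and induction along the derived series, it suffices to bound the class of $N/N''$ for each $N\trianglelefteq G$. If $N/N''(N')^p$ has class $n$, then any product of $n$ operators $g-1$ with $g\in N$ maps $N'/N''$ into $p(N'/N'')$. Then any product of $n\log_pq$ such operators is zero. So, passing to a quotient of $G$, we may assume that $N'$ is elementary abelian, and we have to bound the class of $N$.

Let $\fl=L(N)/pL(N)$, with homogeneous components $\fl_j$. For $j\ge2$ we have $\fl_j=\gamma_j(N)/\gamma_{j+1}(N)$. The ideal $\fl'=\bigoplus_{j\ge2}\fl_j$ is abelian, so the operators $v\mapsto[v,a]$ with $a\in\fl_1$ commute on it. Their $q$th powers vanish on $\fl'$, because $(g-1)^q=g^q-1=0$ on $N'$. Define
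$$
W_n=\{v\in\fl':[v,a_1,\ldots,a_n]=0\text{ for all }a_1,\ldots,a_n\in\fl_1\}.
$$
These subspaces increase with $n$ and are invariant under the operators above.

We claim that for $v\in\fl'$,
\begin{equation}\label{equation:lift}
\Pr_{a\in\fl_1}\big[[v,a]\in W_n\big]\ge\delta\quad\Longrightarrow\quad v\in W_{n'},\quad\text{where }n'=n+1+q\lfloor\log_p\delta^{-1}\rfloor.
\end{equation}
Indeed, $U=\{a\in\fl_1:[v,a]\in W_n\}$ is a subspace of codimension at most $\log_p\delta^{-1}$. Extend a basis of $U$ to a basis of $\fl_1$, and let $a_1,\ldots,a_{n'}$ be basis vectors. Either one of them lies in $U$, and we move it to the front, or one of them occurs $q$ times. In both cases $[v,a_1,\ldots,a_{n'}]=0$.

By \eqref{equation:lift}, averaging and induction on $j$, if $\Pr_{a_i\in\fl_1}\big[[v,a_1,\ldots,a_j]=0\big]\ge\delta$, then $v\in W_n$ with $n$ bounded in terms of $j$, $\delta$ and $q$. The $r$-generator subgroups of $G/N$ have bounded order, since they have bounded exponent and derived length. So \Cref{lemma:core}(c) applies to $N/\gamma_{c+3}(N)$. Together with \Cref{theorem:rank}, it shows that
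$$
\Pr_{v\in\fl_2,\ a_i\in\fl_1}\big[[v,a_1,\ldots,a_c]=0\big]
$$
is bounded away from zero. Hence $W_n\cap\fl_2$ has bounded codimension in $\fl_2$, for some bounded $n$.

Finally, fix $a,b\in\fl_1$. For $u$ in a subspace of bounded codimension in $\fl_1$, both $[a,u]$ and $[b,u]$ lie in $W_n$, and then so does
$$
[a,b,u]=[a,u,b]-[b,u,a].
$$
By \eqref{equation:lift}, $[a,b]\in W_{n'}$ for a bounded $n'$ that does not depend on $a,b$. Thus $\fl_{n'+2}=0$, and $N$ has class at most $n'+1$.
\end{proof}

\paragraph{Step 5.}
In this step we reduce the class to $2c$. The idea of lowering the class by comparing different low rank expressions for one commutator map is due to Eberhard and Shumyatsky~\cite{es}, who did this for $4$-linear maps. General comparisons of this type were studied by Karam~\cite{karam}. We need the following lemma.

\begin{lemma}\label{lemma:lie}
Let $s\ge2c$, and let $\fl$ be a finite-dimensional Lie algebra over $\F_p$ on which $[a_1,\ldots,a_k]$ has partition rank at most $R$. Then there is a subspace $U\subset\fl$ such that both the codimension of $U$ and the dimension of the span of $\{[u_1,\ldots,u_s]:u_i\in U\}$ are bounded in terms of $p$, $s$ and $R$.
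\end{lemma}

\begin{proof}
Let $\fg=\fl\oplus\fl^*$, where $\fl^*$ is an abelian ideal and $[\lambda,a](b)=\lambda([a,b])$. The symmetric form $\langle a+\lambda,b+\mu\rangle=\lambda(b)+\mu(a)$ satisfies $\langle[u,v],v'\rangle=\langle u,[v,v']\rangle$. Expand $\langle[u_1,\ldots,u_k],u_0\rangle$ according to the decomposition of $\fg$. A term vanishes unless exactly one of its arguments lies in $\fl^*$. In that case it is this functional applied to a combination of at most $k!$ left-normed brackets of the other arguments. So $\langle[u_1,\ldots,u_k],u_0\rangle$ has partition rank at most $(k+1)!R$ on $\fg$.

It suffices to show that
$$
T(z_0,\ldots,z_s)=\langle[z_1,\ldots,z_s],z_0\rangle
$$
is a sum of boundedly many products, each having a linear form in a single variable as a factor. Indeed, let $\fg_0$ be the common kernel of these linear forms, and let $U=\fl\cap\fg_0$. Then $\fl^*\cap\fg_0$ annihilates all the brackets $[u_1,\ldots,u_s]$ with $u_i\in U$.

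Suppose that there is no such bound for some $p$, $k$, $s$ and $R$. Take a sequence of algebras for which the required number of products tends to infinity, and pass to an ultraproduct along a nonprincipal ultrafilter. For $S\subset\{0,\ldots,s\}$, let $\cM(S)$ be the ultraproduct of the spaces of multilinear forms in the variables $z_i$ with $i\in S$. This is a vector space over $\F_p$. We obtain a contradiction by writing $T\in\cM(\{0,\ldots,s\})$ as a finite sum of products with a linear factor.

\medskip\noindent\emph{A basis of monomials.}
For each nonempty $S$, choose $\cB(S)\subset\cM(S)$ which is a basis modulo the span of all products of two forms in complementary nonempty subsets of $S$. A \emph{monomial of type $\Pi$}, where $\Pi$ is a partition of $S$, is a product $\prod_{I\in\Pi}f_I$ with $f_I\in\cB(I)$. We claim that the monomials form a basis of $\cM(S)$. They span, by induction on $|S|$. For independence we also use induction, with a differentiation argument like that of Erman, Sam and Snowden~\cite{ess}.

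Consider a nontrivial relation. By the choice of $\cB(S)$, all its monomials have at least two factors. Among the factors that occur, choose $f\in\cB(I)$ with $|I|$ maximal. Write the relation as $fg+h=0$, where no monomial of $h$ contains $f$. By induction $g\ne0$. Choose $i\in S\setminus I$ and substitute for $z_i$ a vector for which $g$ becomes a nonzero form $g'$. We get $fg'+h'=0$. In each monomial of $h$, the factor containing $z_i$ has become a form in fewer than $|I|$ variables, so no monomial in the expansion of $h'$ contains $f$. But $fg'$ is a nontrivial combination of monomials that do contain $f$. This contradicts independence for $S\setminus\{i\}$, and proves the claim.

Thus every form has a well-defined component of each type $\Pi$. If a form is a product of forms in complementary sets of variables $J$ and $J^c$, then its component of type $\Pi$ vanishes unless $J$ is a union of blocks of $\Pi$. It remains to show that the component of $T$ of type $\Pi$ vanishes whenever $\Pi$ has no block of size one.

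\medskip\noindent\emph{Rebracketing.}
Fix such a $\Pi$, and choose a tree on each of its blocks. The resulting forest has at least $(s+1)/2>c$ edges, and hence at least $k$. Call a form \emph{$j$-connected} if it equals
\begin{equation}\label{equation:connected}
\langle[u_1,\ldots,u_j],u_0\rangle,
\end{equation}
where the $u_l$ are multilinear Lie monomials in nonempty sets of variables $S_l$ that partition $\{0,\ldots,s\}$, and the forest becomes connected when each $S_l$ is identified to a single vertex. Since $\{0\}$ is not a block of $\Pi$, the form $T$ is $1$-connected.

We show that for $j<k$, a $j$-connected form is a linear combination of $(j+1)$-connected forms. After the identification we have a multigraph with $j+1\le k$ vertices and at least $k$ edges. It therefore contains a cycle, possibly a loop. As the forest has no cycles, this cycle enters and leaves some $S_l$ at two different indices $i$ and $i'$. The monomial $u_l$ is a combination of left-normed brackets beginning with $z_i$. Each of these has the form $[[v,z_{i'}],y_1,\ldots,y_t]$, where $v$ involves $z_i$. Distributing $y_1,\ldots,y_t$ by the Leibniz rule, we write $u_l$ as a combination of brackets $[u',u'']$, where $u'$ involves $z_i$ and $u''$ involves $z_{i'}$.

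Substitute $[u',u'']$ for $u_l$ in \eqref{equation:connected}. By the Jacobi identity if $l\ne0$, or by invariance of the form if $l=0$, the result is a combination of forms of the same shape built from $u'$, $u''$ and the other $j$ monomials. The old cycle is now a path between the two halves of $S_l$, so these forms are $(j+1)$-connected.

Hence $T$ is a combination of $k$-connected forms. By the first paragraph of the proof, a $k$-connected form is a finite sum of products of forms in $J$ and $J^c$, where $J$ is the union of some but not all of the $S_l$. By connectedness, an edge of the forest joins $J$ to $J^c$, so $J$ is not a union of blocks of $\Pi$. Therefore the component of $T$ of type $\Pi$ vanishes.
\end{proof}

We apply this to groups as follows.

\begin{lemma}\label{lemma:reduce}
If $G$ has a normal subgroup of bounded index and bounded class, then it has a normal subgroup $H$ of class at most $2c$ with $|G:H|$ and $|\gamma_{2c}(H)|$ bounded.
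\end{lemma}

\begin{proof}
Let $N$ be the given subgroup, and suppose that its class $s$ is at least $2c$. Since $2c\ge k$, the exponent $p^j$ of the abelian group $\gamma_s(N)$ divides $e$. Apply \Cref{lemma:core}(c) and \Cref{lemma:lie} to $\fl=L(N)/pL(N)$, obtaining a subspace $U$. Let $N_1$ be the intersection of the $G$-conjugates of the preimage of $U\cap\fl_1$ in $N$. Then $N_1$ is normal and has bounded index in $G$.

The group $\gamma_s(N_1)$ is generated by commutators of length $s$ in elements of $N_1$. So $\gamma_s(N_1)\subset C\,\gamma_s(N)^p$, where $C\subset\gamma_s(N)$ is a subgroup with boundedly many generators, and hence of bounded order. It follows that
$$
Z=\gamma_s(N_1)^{p^{j-1}}
$$
is contained in $C$. Thus $Z$ is a normal subgroup of $G$ of bounded order, and the exponent of $\gamma_s(N_1/Z)$ divides $p^{j-1}$.

Replace $(G,N)$ by $(G/Z,N_1/Z)$ and repeat. Each round lowers $s$, or else keeps $s$ and lowers $j$. After boundedly many rounds the class is less than $2c$. Taking preimages in the original group, we obtain $H_0\trianglelefteq G$ with $|G:H_0|$ and $|\gamma_{2c}(H_0)|$ bounded. The centralizer $H$ of $\gamma_{2c}(H_0)$ in $H_0$ has the required properties.
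\end{proof}

\paragraph{Step 6.}
Let $B$ be as in \eqref{equation:B}, and put $q=q(4c+1)$. The group $G/B^q$ has bounded exponent and derived length. By \Cref{lemma:solvable} it has bounded class. By \Cref{lemma:reduce} it therefore has a normal subgroup $H_1/B^q$ of bounded index and class at most $2c$.

Let $N=H_1B$. By Fitting's theorem, the class of a product of two nilpotent normal subgroups is at most the sum of their classes. So $N/B^q$ has class at most $4c$, and
$$
\gamma_{4c+1}(N)\subset B^q\subset N^q.
$$
By \Cref{lemma:powers}, $N$ has class at most $5c$. Since $N$ is normal and has bounded index in $G$, a second application of \Cref{lemma:reduce} completes the proof of \Cref{theorem:main}.\qed

\section{Proof of \Cref{theorem:prop}}\label{section:prop}

Only \Cref{lemma:core}(a) is needed here. The set of solutions of $w=1$ in $G$ is the intersection, over the open normal subgroups $N$, of the sets of solutions modulo $N$. By regularity of Haar measure, $P_w(G)=\inf_NP_w(G/N)$. As this infimum is positive, we can choose $N$ with
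$$
P_w(G)>(1-2^{-k})P_w(G/N).
$$
Let $M\subset N$ be any open normal subgroup of $G$. Then $P_w(G/M)>(1-2^{-k})P_w(G/N)$. As in Step 3, the hypothesis of \Cref{lemma:core}(a) holds for $N/M$ in $G/M$, and so $\gamma_{c+1}(N)\subset M$. The subgroups $M$ have trivial intersection, so $N$ has class at most $c$.\qed

\section{Proof of \Cref{theorem:sharp}}\label{section:sharp}

Like the class $4$ example in~\cite{es}, our groups come from an algebra in which long products factor through a bilinear form. We use Warning's theorem~\cite{warning}: if polynomials over $\F_p$ whose degrees sum to $d$ have a common zero, then their common zeros have density at least $p^{-d}$.

\paragraph{Step 1.}
Let $V=\F_3^n$, with a nondegenerate symmetric bilinear form $\beta$. For $i=1,2$ let $V_i$ be a copy of $V$, and define the commutative algebra
$$
R_i=\F_3\oplus V_i\oplus\F_3t_i,\qquad vv'=\beta(v,v')t_i,\quad t_iv=0,\quad t_i^2=0\qquad(v,v'\in V_i).
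$$
Let $\cA$ be the graded tensor product of $R_1$ and $R_2$, in which $V_1$ anticommutes with $V_2$ and $t_1,t_2$ are central. The ideal $J$ generated by $V_1$ and $V_2$ satisfies $J/J^2\cong V_1\oplus V_2$ and $J^5=0$.

Let $a\mapsto a^*$ be the anti-automorphism of $\cA$ that negates $V_1$ and $V_2$. Its fixed space is spanned by $1,t_1,t_2,t_1t_2$, and it acts as $-1$ on
$$
\cA^-=V_1\oplus V_2\oplus V_1V_2\oplus t_2V_1\oplus t_1V_2.
$$
Define the $3$-group $Q=\{y\in1+J:yy^*=1\}$. The Cayley transform $z\mapsto(1+z)(1-z)^{-1}$ is a bijection from $\cA^-$ to $Q$. In particular, the homomorphism $Q\to J/J^2$ given by $y\mapsto y-1$ is surjective.

Let $W=\F_3^{2n}$, with a nondegenerate alternating form $\Omega$. Let $\lambda(a)$ be the coefficient of $t_1t_2$ in $a\in\cA$. On the right $\cA$-module $M=W\otimes\cA$ define
$$
\omega(u\otimes a,u'\otimes b)=\Omega(u,u')\,\lambda(ab^*).
$$
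This form is alternating, since $\lambda(ab^*)=\lambda(ba^*)$, and it is preserved by $Q$. Let $E=M\times\F_3$ be the group with product
$$
(m,s)(m',s')=(m+m',s+s'+\omega(m,m')),
$$
and let $G=E\rtimes Q$.

\paragraph{Step 2.}
We estimate the two probabilities. Choose $g_1,g_2\in G$ at random. Let $y_1,y_2$ be their images in $Q$, corresponding to $z_1,z_2\in\cA^-$. The elements $z_1^2$, $z_2^2$ and $z_1z_2+z_2z_1$ lie in $J$ and are fixed by $*$, so they lie in the span of $t_1,t_2,t_1t_2$. Their vanishing is thus a system of nine homogeneous quadratic equations, which holds with probability at least $3^{-18}$.

Fix $y_1,y_2$ for which it holds. Then the span of $z_1,z_2,z_1z_2$ is closed under multiplication, and all of its elements have square zero. Hence $(y-1)^2=0$ for every $y\in\langle y_1,y_2\rangle$. In characteristic $3$ this gives $1+y+y^2=0$ and $y^3=1$. So $M\rtimes\langle y_1,y_2\rangle$ has exponent $3$, and like every group of exponent $3$ it is $2$-Engel.

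Therefore $g_1^3$ and $[g_1,g_2,g_2]$ lie in the central subgroup $0\times\F_3$ of $E$. As functions of the $E$-coordinates of $g_1$ and $g_2$, both are polynomials of degree at most $2$ that vanish at the origin. So each of them is trivial with conditional probability at least $3^{-2}$. This gives $P_{x^3}(G)\ge3^{-20}$ and $P_{[x,y,y]}(G)\ge3^{-20}$.

\paragraph{Step 3.}
Let $H$ be a subgroup of $G$ of index $3^d$, where $d<n/2$. The image of $H\cap Q$ in $V_1\oplus V_2$ has codimension at most $d$. It therefore meets each $V_i$ in a subspace of dimension greater than $n/2$, on which $\beta$ is not identically zero. So there are $v_1,v_2\in V_1$ and $v_3,v_4\in V_2$ with $\beta(v_1,v_2)=\beta(v_3,v_4)=1$, and elements $y_j\in H\cap Q$ with $y_j-1\equiv v_j\pmod{J^2}$. Since $J^5=0$,
$$
(y_1-1)(y_2-1)(y_3-1)(y_4-1)=t_1t_2.
$$
Similarly, the image of $H\cap E$ in $M/MJ\cong W$ has codimension at most $d$. So there are $g,g'\in H\cap E$ whose images $u,u'\in W$ satisfy $\Omega(u,u')\ne0$. The $M$-coordinate of $[g,y_1,y_2,y_3,y_4]$ is $u\otimes t_1t_2$, and hence
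$$
[g,y_1,y_2,y_3,y_4,g']=(0,2\Omega(u,u'))\ne1.
$$
Thus $H$ has class at least $6$.\qed

\end{document}
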